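\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Par}{\mathcal{P}}
\begin{document}

\title{Dynamical quantum phase transitions protected by logical operators\\ in perturbed toric code models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quenches from the toric code to the extended toric code Hamiltonian with an arbitrary weak finite-range perturbation, which may be disordered, nonintegrable and without any symmetry. We prove that, away from the critical times, the evolution projected on the ground space is asymptotically proportional to a logical Pauli operator. On a torus of odd height this operator changes at every critical time. For any quantum code of large distance $d$, we show that a nontrivial logical action forces of order $d$ Fisher zeros into every complex neighborhood of the real time axis. Fisher zeros therefore keep pinching the real axis in the perturbed model, and also in the toric code in a strong uniform field. If the perturbation respects the row symmetries, the dynamical free-energy density itself stays nonanalytic. Without these symmetries, we construct arbitrarily weak perturbations that remove its cusps. They show that our bound on the number of zeros has the optimal order.
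\end{abstract}

\maketitle

\section{Introduction}

A state $|\psi\rangle$ that evolves under a new Hamiltonian $H$ has the Loschmidt overlap amplitude (LOA) $L_\psi(z)=\langle\psi|e^{-izH}|\psi\rangle$. This entire function plays the part of a partition function. A dynamical quantum phase transition (DQPT) has two standard signatures \cite{HPK,Review}: the complex (Fisher) zeros of $L_\psi$ accumulate on the real time axis, and the dynamical free-energy density is nonanalytic.

For free fermions, band topology can enforce DQPTs \cite{Vajna,Huang} and supplies an order parameter for them \cite{Budich}. Exact results also exist for commuting Hamiltonians, including the two-dimensional (2D) classical Ising model \cite{Heyl15} and stabilizer Hamiltonians \cite{Schmitz}. Disorder \cite{Cao,Trapin,Vanhala} and boundary conditions \cite{Khatun,Lin} have been examined mostly within these two classes. For nonintegrable models, such as perturbed Ising chains \cite{Karrasch} and the 2D transverse field Ising model (TFIM) \cite{Hashizume}, the evidence is largely numerical. The general rigorous result closest to ours excludes DQPTs at short times \cite{Wild}.

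Srivastav, Bhattacharya and Dutta \cite{SBD} found DQPTs in a topologically ordered system, the extended toric code model (TCM). Their fields are arranged so that the lattice splits into independent Ising chains, and their disorder is constant along each chain. A generic perturbation couples the chains and lets anyons move between them. Since the chains are critical at a DQPT, ordinary perturbation theory does not decide what survives.

In this work we answer this question for quenches from the ground space of the TCM on an $N\times M$ torus. Our results are the following.

(1) In any quantum code, an evolution that distinguishes two code states must be accompanied by a number of Fisher zeros at least proportional to the code distance. These lie in any prescribed neighborhood of the real time axis.

(2) Under \emph{every} weak finite-range perturbation, the extended TCM has a quantized dynamical order parameter, which is a logical operator. For odd $M$ it changes at each critical time, so at least of order $N$ zeros pinch the real axis. Such pinching also occurs for a strong uniform field, and hence in the 2D TFIM.

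(3) If the perturbation respects the row symmetries, the bulk free-energy density remains nonanalytic. This covers site disorder and interactions between the chains. With translation invariance the critical exponent remains $1$.

(4) An arbitrarily weak periodic perturbation can make the free-energy density analytic and leave only $O(N)$ zeros. The two signatures of a DQPT are thus inequivalent, and the bound in (2) is optimal.

The paper is organized as follows. Sections \ref{s:tc} and \ref{s:ext} introduce the models and a transfer operator for the LOA. In Sec.~\ref{s:ord} we find its spectrum in the ordered model. Result 1 is derived in Sec.~\ref{s:log}, Results 2 and 3 in Sec.~\ref{s:dis}, and Result 4 in Sec.~\ref{s:rem}. We conclude in Sec.~\ref{s:con}.

\section{Toric code model}\label{s:tc}

We place a spin-$\frac12$ on each link of a periodic square lattice with $M$ rows of $N$ vertices. Unless stated otherwise, $N$ is large and $N/2\le M\le 2N$. The stabilizers of the TCM \cite{Kitaev} are
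\begin{equation}
A_v=\prod_{e\ni v}\sigma^x_e,\qquad B_p=\prod_{e\in\partial p}\sigma^z_e .
\end{equation}
Let $P$ project on the four-dimensional ground space, where they all equal $1$. A product of $\sigma^z$ over closed loops, or of $\sigma^x$ over closed dual loops, acts on this space as a logical Pauli operator that depends only on the winding numbers modulo 2. We use these operators to identify the ground spaces of different tori.

The LOAs of all ground states are contained in the $4\times4$ matrix
\begin{equation}
K(z)=Pe^{-izH}P,\qquad L_\psi(z)=\langle\psi|K(z)|\psi\rangle .
\end{equation}
Real time is $z=t$, and the dynamical free-energy density is
\begin{equation}
f_{N,M}(t)=-\frac{1}{2NM}\ln|L_\psi(t)| .
\end{equation}
Zeros are counted with multiplicity. The letters $c,C$ denote positive constants independent of the system size.

\section{Extended toric code model}\label{s:ext}

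We number the rows of vertices and of plaquettes alternately by $i=1,\dots,2M$. The \emph{site} $(i,j)$ carries the stabilizer $S_{ij}$, a star for odd $i$ and a plaquette for even $i$. The \emph{bond} $(i,j)$ is the link shared by $S_{ij}$ and $S_{i,j+1}$, and every link is exactly one bond. On it we put $X_{ij}=\sigma^z$ for odd $i$ and $X_{ij}=\sigma^x$ for even $i$. The quenched Hamiltonian is $H=H_0+V$, with
\begin{align}
H_0&=-J\sum_{i,j}S_{ij}-\sum_{i,j}\lambda_iX_{ij},\label{H0}\\
V&=-\sum_Q v_QQ,\qquad |v_Q|\le\varepsilon .\label{V}
\end{align}
Here $J,\lambda_i\ge0$, and $Q$ runs over all Pauli strings of diameter at most a fixed range $R$. The real numbers $v_Q$ are otherwise arbitrary.

$H_0$ is the extended TCM of Ref.~\cite{SBD}. It is called ordered if all $\lambda_i=\lambda$. The substitution $S_{ij}\mapsto\tau^z_j$, $X_{ij}\mapsto\tau^x_j\tau^x_{j+1}$ turns each row into an Ising chain \cite{Yu,Zeng}. The loop $W_i=\prod_jX_{ij}$ acts on the ground space as $W_1$ for odd $i$ and as $W_2$ for even $i$. These are two independent commuting logical operators.

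As the chains do not decouple for $V\neq0$, we use a representation that holds for all $V$. We expand $e^{-izH}$ in a Dyson series around the stabilizer term, with time rescaled to $s\in[0,1]$. A history specifies the finite set $x_{ij}$ of times at which each field term acts, and the finite set $\xi_Q$ of times at which each $Q$ acts. Along a history every stabilizer has a definite value $S_{ij}(s)$. The contribution to $K$ is the product of

(i) a factor $iz\lambda_i$ or $izv_Q$ for each insertion;

(ii) a factor $\exp[izJ\int_0^1S_{ij}(s)ds]$ for each site, with the constraint that the site is flipped an even number of times;

(iii) for each link $e$, the phase that arises when the ordered product of Pauli matrices on $e$ is reduced to $(\sigma^x_e)^{\alpha_e}(\sigma^z_e)^{\beta_e}$;

(iv) the operator $P\prod_e(\sigma^x_e)^{\alpha_e}\prod_e(\sigma^z_e)^{\beta_e}P$.

By the constraint, $\alpha$ and $\beta$ form closed loops. The last factor is therefore a logical Pauli operator $\Gamma_h$, labeled by the winding parities $h\in\mathbb Z_2^4$. We write
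\begin{equation}\label{fourier}
K=\sum_hk_h\Gamma_h,\qquad Z_\chi=\sum_h\chi(h)k_h ,
\end{equation}
where $\chi$ runs over the 16 characters of $\mathbb Z_2^4$. The sign $\chi(h)$ is a product of signs on the links of straight seams around the torus. The seams can be translated freely.

We now introduce a transfer operator along the rows, in the spirit of Ref.~\cite{Andraschko}. It acts on square-integrable functions of a finite set $x=\{s_1<\dots<s_n\}\subset[0,1]$, with measure $\sum_{n\ge0}ds_1\cdots ds_n$. For a site that $V$ flips at the set of times $F$, its kernel is
\begin{equation}\label{T}
T_F(x,x')=(iz\lambda_i)^{|x'|}\exp\Big[izJ\!\int_0^1\!(-1)^{n(s)}ds\Big]
\end{equation}
if $|x|+|x'|+|F|$ is even, and zero otherwise. Here $n(s)$ counts the points of $x$, $x'$ and $F$ before $s$. This operator is entire in $z$, and its Hilbert--Schmidt norm obeys $\|T_F\|_2^2\le\exp(1+2J|z|+|\lambda_iz|^2)$ for every $F$. Summing over the $x_{ij}$ gives
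\begin{equation}\label{Z}
Z_\chi=\int\prod_Q(izv_Q)^{|\xi_Q|}d\xi_Q\;\prod_i\Tr\prod_jT_{F_{ij}}D_{ij}.
\end{equation}
The operator $D_{ij}$ multiplies by a function of modulus one, made of the phase (iii) and the seam signs. On a bond where no $Q$ acts, $D_{ij}=1$, except that $D_{ij}=\Par\equiv(-1)^{|x|}$ where a seam cuts across the row. The operator $T\equiv T_\emptyset$ commutes with the parity $\Par$.

\section{DQPT in the ordered toric code model}\label{s:ord}

Let $V=0$ and consider a row with field $\lambda$. Then $\Tr T^N$ is the LOA of a periodic Ising chain started with all $\tau^z=1$, and $\Tr\Par T^N$ is the same LOA with one bond reversed. In the Jordan--Wigner solution \cite{Pfeuty,HPK} the momenta obey $e^{ikN}=-1$ and $e^{ikN}=+1$, respectively. Each pair $\pm k$ contributes
\begin{equation}\label{g}
g(k,z)=\cos2\Omega_kz+i\,\frac{J-\lambda\cos k}{\Omega_k}\sin2\Omega_kz ,
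\end{equation}
where $\Omega_k^2=J^2+\lambda^2-2J\lambda\cos k$. The unpaired momenta $0$ and $\pi$ contribute $e^{i(J-\lambda)z}$ and $e^{i(J+\lambda)z}$, which are square roots of $g$.

As a function of $\cos k$, $g$ is entire of order at most $1/2$. We write its zeros as $\cos k=(w_a+w_a^{-1})/2$ with $|w_a|\le1$. Hadamard's factorization gives $\sum_a|w_a|<\infty$ and
\begin{equation}
g=\Lambda^2\prod_a(1-w_ae^{ik})(1-w_ae^{-ik}),
\end{equation}
with $\Lambda=e^{i(J+\lambda)z}/\prod_a(1+w_a)$. We define $\nu=\pm1$ by $e^{i(J-\lambda)z}=\nu\Lambda\prod_a(1-w_a)$. The product over momenta then yields, for all $N\ge3$,
\begin{equation}
\begin{split}
\Tr T^N&=\Lambda^N\prod_a(1+w_a^N),\\
\Tr\Par T^N&=\nu\Lambda^N\prod_a(1-w_a^N).
\end{split}
\end{equation}
By Lidskii's theorem \cite{Simon}, these traces fix the nonzero spectrum in each parity sector, with algebraic multiplicities. The eigenvalues of $T$ are $\Lambda\prod_{a\in I}w_a$, with parity $\nu(-1)^{|I|}$, where $I$ runs over the finite sets of zeros. In particular, $\Lambda$ is simple and strictly dominant unless $g$ vanishes at a real $k$.

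For real $t\geq0$ and real $k$, Eq.~\eqref{g} vanishes only if $\lambda>J$, $\cos k=\cos k_c\equiv J/\lambda$, and $t$ is a critical time
\begin{equation}\label{tn}
t_n=\frac{(2n+1)\pi}{4\omega},\qquad\omega=\sqrt{\lambda^2-J^2},\quad n\ge0 .
\end{equation}
These are the critical times of Ref.~\cite{SBD}, up to a factor 2 in the unit of time. We take $0<k_c\le\pi/2$. At $(k_c,t_n)$ one finds
\begin{equation}\label{der}
\partial_kg=\frac{i(-1)^n}{\mu},\qquad\partial_zg=-2\omega(-1)^n,
\end{equation}
where $\mu=1/(1+2iJt_n)$ has a positive real part. The zero is simple, so exactly one $w_a$ lies on the unit circle at $t_n$.

Near $t_n$, each parity sector therefore has a simple dominant eigenvalue that is analytic in $z$. We call $\Lambda_<$ the one that dominates before $t_n$, and $\Lambda_>$ the other. Following the zero of $g$ with Eq.~\eqref{der} gives
\begin{equation}\label{cross}
\ln\frac{\Lambda_>}{\Lambda_<}=ik_c+2\omega\mu\,(z-t_n)+O\big((z-t_n)^2\big).
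\end{equation}
The two moduli cross transversally. Each DQPT is thus an exchange of parity sectors, and $\nu(t)=(-1)^{n(t)}$, where $n(t)$ is the number of critical times before $t$.

We next consider an initial state with $l$ anyons, created by a product of operators $X_{ij}$. At the anyon sites $T$ is replaced by $T_{\{0,1\}}$. For $\lambda\le J$ we have $\|T^r\|_2\le C|\Lambda|^r$ near any bounded time interval. Hence $L/\Lambda^{2NM}$ is analytic there, bounded by $C^{l+1}$, and equal to $1$ at $z=0$. By the Poisson--Jensen formula, the logarithm of its modulus has $L^1$ norm $O(l+1)$ on the interval. Thus $o(NM)$ anyons do not change the limit of $f_{N,M}$ in $L^1$, and they produce no cusp at weak field. Reference \cite{SBD} reaches the opposite conclusion by treating the two-anyon state as a product over all momenta.

\section{Logical operators and Fisher zeros}\label{s:log}

We now show that two LOAs which agree at one time to high accuracy cannot separate without producing many zeros. The use of a zero-free region to propagate exponential smallness is familiar from equilibrium statistical mechanics \cite{Penrose,Barvinok,Harrow}. Here we need a version that tolerates zeros and counts them.

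In this section $H$ is any Hamiltonian with $\|H\|\le E$, where $E\ge1$, and $\psi,\psi'$ are any normalized states. We fix $0\le a<b$ and $\rho>0$, and all constants depend only on these three numbers. Let $\mathcal D_r$ be the set of $z$ at distance less than $r$ from $[a,b]$. Let $z_1,\dots,z_n$ be the zeros of $L_\psi L_{\psi'}$ in $\mathcal D_{3\rho}$, and put $G=L_\psi/L_{\psi'}$. For an integer $m>n$, we assume one of two conditions:

(i) $a=0$ and $L_\psi-L_{\psi'}=O(z^m)$ as $z\to0$;

(ii) neither LOA vanishes for $|z-a|\le\rho$, and $|G'/G|\le e^{-m}$ there.

Both LOAs equal $1$ at the origin and are bounded by $e^{E|z|}$. Choose $r$ so that $\mathcal D_{3\rho}$ lies in $|z|\le r/4$. By Jensen's formula each LOA has $O(E)$ zeros in $|z|\le r/2$. By Landau's lemma \cite{Titchmarsh}, $L'/L$ differs by $O(E)$, for $|z|\le r/4$, from the sum of its pole terms at these zeros. The zeros outside $\mathcal D_{3\rho}$ contribute $O(E)$ on $\mathcal D_{2\rho}$. Therefore
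\begin{equation}
U(z)=\frac{G'(z)}{G(z)}\prod_{j=1}^n(z-z_j)
\end{equation}
is analytic on $\mathcal D_{2\rho}$ and obeys $|U|\le C^{n+1}E$ there.

In case (i), $U$ vanishes to order $m-1$ at the origin. Let $\varphi$ map $\mathcal D_{2\rho}$ conformally onto the unit disk, with $\varphi(0)=0$. The Schwarz lemma gives $|U|\le C^{n+1}E|\varphi|^{m-1}$. On $\overline{\mathcal D}_\rho$ we have both $|\varphi|\le\theta<1$ and $|\varphi|\le C|z|$, so that
\begin{equation}\label{Ui}
|U(z)|\le C^{n+1}E\,|z|^n\theta^m .
\end{equation}
In case (ii), $|U|\le C^ne^{-m}$ on the disk around $a$, and we apply the two-constant theorem \cite{Ransford}. In both cases we obtain, for some $\theta<1$,
\begin{equation}\label{Uii}
|U|\le C^{n+1}E\,\theta^m\quad\text{on }\overline{\mathcal D}_\rho .
\end{equation}

It remains to find a path that avoids the zeros. Let $y_j$ be the distance of $z_j$ from $[a,b]$. The mean of $\ln|y-y_j|$ over $0<y<\rho$ is at least $\ln(\rho/2e)$. Hence, for some such $y$ and all $z\in\partial\mathcal D_y$,
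\begin{equation}
\prod_j|z-z_j|\ge\prod_j|y-y_j|\ge(\rho/2e)^n .
\end{equation}
In case (ii) we join $a$ to $\partial\mathcal D_y$ inside the disk. In case (i) we use a ray $\arg z=\alpha$. The mean of $\ln|\sin\alpha|$ is $-\ln2$, so on a suitable ray
\begin{equation}
\prod_j|z-z_j|\ge|z|^n\prod_j|\sin(\alpha-\arg z_j)|\ge(|z|/2)^n ,
\end{equation}
and the factor $|z|^n$ cancels against Eq.~\eqref{Ui}. We then follow $\partial\mathcal D_y$ to the real point $t=b+y$.

This path has bounded length, and $|G'/G|\le C^{n+1}E\theta^m$ on it. Integrating, we find that for a sufficiently small $c$ the inequality $n\le cm$ implies
\begin{equation}\label{key}
G(t)=G(a)e^{\zeta},\qquad|\zeta|\le CEe^{-cm},
\end{equation}
for some real $t\in[b,b+\rho]$.

Now let $P$ be any quantum code of distance $d$, and let each term of $H$ act on at most $k$ qubits. The Knill--Laflamme conditions \cite{Knill} give $PH^jP\propto P$ for $jk<d$. Any two code states thus satisfy (i) with $m=\lceil d/k\rceil$, and Eq.~\eqref{key} gives our first result.

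\medskip\noindent\textbf{Result 1.} \emph{For $b,\rho>0$ there are $c,C>0$ with the following property, for every code and every such $H$. Suppose that two code states satisfy $|L_\psi(t)-L_{\psi'}(t)|\ge\delta|L_{\psi'}(t)|$ on $[b,b+\rho]$, where $0<\delta\le1$ and $d/k\ge C\ln(2E/\delta)$. Then $L_\psi L_{\psi'}$ has at least $cd/k$ zeros within distance $3\rho$ of $[0,b]$.}
\medskip

No geometric locality or weak coupling is required here.

\section{DQPT in the disordered and interacting toric code model}\label{s:dis}

\subsection{Arbitrary weak perturbations}\label{s:arb}

We return to Eqs.~\eqref{H0} and \eqref{V}, with arbitrary row fields $\lambda_i$ from a compact set $\mathcal I$. Let $\mathcal T\subset[0,\infty)$ be a compact set of times that are not critical for any field in $\mathcal I$. With $n_i(t)$ the number of critical times of row $i$ before $t$, we define
\begin{equation}\label{Gamma}
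\Gamma(t)=\prod_{i=1}^{2M}W_i^{\,n_i(t)} ,
\end{equation}
and denote its winding class by $h_0$.

Let $z$ be within a small distance $\rho_0$ of $t\in\mathcal T$. By Sec.~\ref{s:ord}, in each row
\begin{equation}\label{split}
(T/\Lambda_i)^r=\Pi+T_\perp^r,\qquad\|T_\perp^r\|_2\le C\theta^r ,
\end{equation}
where $\Pi$ is the rank-one spectral projector and $\Par\Pi=\nu_i\Pi$. By continuity and compactness, $\rho_0$, $C$, $\theta<1$ and a bound on $\|\Pi\|$ can be chosen uniformly.

We use a polymer expansion of the kind employed for gapped ground states \cite{Yarotsky}, here run along the rows. We divide the columns into blocks of length $\ell$, one of which may have length up to $2\ell$. A \emph{cell} is the part of a row in one block. Cells are adjacent if they share a side or a corner. A term $Q$ \emph{touches} the cells that meet a box containing its support and all neighboring sites and bonds. Each $Q$ touches at most $p(R)$ cells, and each cell is touched by at most $p'(R,\ell)$ terms.

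We divide Eq.~\eqref{Z} by $\chi(h_0)\prod_i\Lambda_i^N$. This divides each site operator by $\Lambda_i$ and multiplies each seam crossing of row $i$ by $\nu_i$. A cell is \emph{bad} if it is touched by some $Q$ with $\xi_Q\ne\emptyset$. In every other cell we insert Eq.~\eqref{split} and expand, calling the cell bad if it carries the second term. A good cell then carries exactly $\Pi$.

Since $\Pi$ has rank one, the trace in a row factorizes over the maximal runs of bad cells. The integral over $\xi$ factorizes over the connected components $\gamma$ of the bad set, because each $Q$ touches a connected set. Therefore
\begin{equation}\label{poly}
Z_\chi=\chi(h_0)\prod_i\Lambda_i^N\sum_{\{\gamma\}}\prod_\gamma w_\chi(\gamma),
\end{equation}
where the sum runs over families of disjoint, nonadjacent connected sets of cells. The weights are analytic in $z$.

We bound each run, or each entirely bad row, by a product of Hilbert--Schmidt norms. An untouched bad cell costs $C\theta^\ell$, and a touched cell costs at most a constant $B(\ell)$. Each $Q$ that acts costs $e^{\varepsilon|z|}-1\leq1$. If $r$ given cells are touched, at least $r/p$ terms act, out of at most $p'r$ candidates. Hence
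\begin{equation}\label{peierls}
|w_\chi(\gamma)|\le\Big[C\theta^\ell+2^{p'}B\,(e^{\varepsilon|z|}-1)^{1/p}\Big]^{|\gamma|}.
\end{equation}
The bracket is as small as we wish if we first take $\ell$ large and then $\varepsilon$ small.

At most $C^r$ connected sets of $r$ cells contain a given cell. The Koteck\'y--Preiss theorem \cite{KP} therefore applies, for any prescribed $\eta>0$. It states that the sum in Eq.~\eqref{poly} equals $\exp\sum_{\mathcal C}\phi(\mathcal C)$, where $\mathcal C$ runs over connected clusters of the sets $\gamma$. Each $\phi(\mathcal C)$ is an analytic function of the weights in $\mathcal C$, and
\begin{equation}\label{KP}
\sum_{\mathcal C\ni\text{ a given cell}}|\phi(\mathcal C)|\,e^{\|\mathcal C\|}\le\eta ,
\end{equation}
where $\|\mathcal C\|=\sum_{\gamma\in\mathcal C}|\gamma|$.

The weight of a set with $|\gamma|<cN$ does not depend on $\chi$. To see this, consider the terms in which $\gamma$ is the only bad component. Both $\Pi$ and $T_\perp$ commute with $\Par$, so these terms still obey the closed-loop constraint, and the seams can be moved. For small $c$, the set $\gamma$ misses a whole column of cells and two adjacent rows. With the seams placed there, their only effect is the factor $\chi(h_0)$, which has been divided out.

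By Eq.~\eqref{KP}, the clusters that depend on $\chi$ contribute $O(NMe^{-cN})$. Thus $Z_\chi=\chi(h_0)e^{\Phi}[1+O(e^{-cN})]$ with a common analytic function $\Phi(z)$. Inverting Eq.~\eqref{fourier}, we arrive at
\begin{equation}\label{main}
K(z)=e^{\Phi(z)}\big[\Gamma(t)+O(e^{-cN})\big],\quad|z-t|<\rho_0 .
\end{equation}

Now take $a<b$ in $\mathcal T$, and two ground states in which $\langle\Gamma(a)\rangle$ and $\langle\Gamma(b)\rangle$ are nonzero. By Eq.~\eqref{main}, $G$ is constant near $a$ and near $b$, up to $O(e^{-cN})$. Cauchy's estimate gives condition (ii) of Sec.~\ref{s:log}, with $m$ proportional to $N$, for any $\rho\le\rho_0/2$. Since $E=O(N^2)$, Eq.~\eqref{key} is impossible for large $N$ if the two constants differ. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Given $J$, $\mathcal I$, $\mathcal T$ and $R$, there is $\varepsilon_0>0$ such that Eq.~\eqref{main} holds for all $t\in\mathcal T$ and every $V$ with $\varepsilon\le\varepsilon_0$. Let $a<b$ lie in $\mathcal T$, and let $\psi,\psi'$ be fixed logical states in which $\langle\Gamma(b)\rangle/\langle\Gamma(a)\rangle$ takes different finite nonzero values. Then, for every $\rho>0$ and all large $N$, $L_\psi L_{\psi'}$ has at least $c(\rho)N$ zeros within distance $\rho$ of $[a,b]$.}
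\medskip

The threshold $\varepsilon_0$ does not depend on $\rho$, so the zeros reach the real axis at fixed perturbation strength. We note three cases, all with $M$ odd.

(a) In the ordered model with $\lambda>J$, $\Gamma(t)$ alternates between $1$ and $W_1W_2$. We may take $a,b=t_n\mp\delta$ with any small $\delta$. Of any two ground states with different nonzero $\langle W_1W_2\rangle$, at least one has Fisher zeros accumulating on $[t_n-\delta,t_n+\delta]$. So at most one nonzero value of $\langle W_1W_2\rangle$ can be exceptional.

(b) In the disordered model of Ref.~\cite{SBD}, $\lambda_i\in[\lambda_a,\lambda_b]$. If $\lambda_a>J$ and $\lambda_b^2-J^2<9(\lambda_a^2-J^2)$, there is a time $b$ that lies between $t_0$ and $t_1$ for all these fields. Then $\Gamma(0)=1$ and $\Gamma(b)=W_1W_2$, and Result 2 applies to every disorder realization.

(c) Anyons created by a product of operators $X_{ij}$ only change signs in the stabilizer term and in $V$. For sufficiently small $J/\lambda$ the stabilizer term can be made part of $V$. The result then holds for every such anyon configuration, at any density.

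\subsection{Uniform field}

The same mechanism works when there are no chains to start from. Let
\begin{equation}
H=H_u+V,\qquad H_u=-\lambda\sum_e\sigma_e^\alpha ,
\end{equation}
where $\alpha$ is $x$, $y$ or $z$, and $V$ includes the stabilizer term. At $b=\pi/2\lambda$, $e^{-ibH_u}$ is a phase times $\Gamma_u=\prod_e\sigma^\alpha_e$. This operator commutes with $P$, and it is a nontrivial logical operator if $N$ or $M$ is odd.

The operator $e^{ibH_u}e^{-izH}$ is the time-ordered exponential of $-ie^{isbH_u}(zH-bH_u)e^{-isbH_u}$ over $0\le s\le1$. This generator has range $R$ and coefficients $O(\lambda|z-b|+\varepsilon|z|)$. The expansion above used only a bound on the coefficients, so it applies with $H_0=0$, where $T=\Pi$ and $\nu=1$. For small $\varepsilon/\lambda$ and $z$ near $b$ it gives $K=e^\Phi[\Gamma_u+O(e^{-cN})]$.

By Result 1, two ground states with different nonzero $\langle\Gamma_u\rangle$ together have at least $c(\rho)N$ zeros within any distance $\rho$ of $[0,b]$. For $\alpha=z$ and no further perturbation, the model is dual to the square-lattice TFIM $-J\sum\tau^z-\lambda\sum\tau^x\tau^x$, started with all $\tau^z=1$ \cite{Wegner}. The eigenvalues of the $\sigma^z$ loops become periodic or antiperiodic boundary conditions. For small $J/\lambda$, the Fisher zeros of this nonintegrable model on odd tori thus pinch the real axis for at least one of these boundary conditions.

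\subsection{Row-symmetric perturbations}

We call $V$ \emph{row-symmetric} if each of its terms is, up to a phase, a product of operators $X_{ij}$ and $S_{ij}$ within range $R$. Such terms commute with every $W_i$. They include site disorder in $J$ and $\lambda$ and interactions between anyons in different rows. We take the ordered $H_0$ with $\lambda>J$ and work in a small disk $|z-t_n|<2\rho$.

In a given history, count the factors $X_{ij}$ that act on the bond $(i,j)$, from the field and from $V$. The constraint at the sites makes the parity $s_i=\pm1$ of this number independent of $j$. Hence
\begin{equation}
K=\sum_{s}Z_s\prod_{i:\,s_i=-1}W_i .
\end{equation}
Here $Z_s$ is Eq.~\eqref{Z} without seams and with a projector on the parity $s_i$ included in each $D_{ij}$. In an untouched cell $T$ is now restricted to one parity sector, where Eq.~\eqref{split} holds \emph{throughout} the disk. The derivation of Eqs.~\eqref{poly}--\eqref{KP} is unchanged, and gives
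\begin{equation}\label{Zs}
\ln Z_s=N\sum_i\ln\Lambda_{s_i}+\sum_{\mathcal C}\phi_s(\mathcal C).
\end{equation}
A cluster depends only on the $s_i$ of the rows it meets.

Let $Z_<$ and $Z_>$ be the terms in which all rows carry $\Lambda_<$ and $\Lambda_>$, respectively. Call a row \emph{late} if it carries $\Lambda_>$, and let $|s|$ be the number of late rows. By Eq.~\eqref{cross}, $\partial_t\ln|\Lambda_>/\Lambda_<|\ge2\beta$ in the disk for some $\beta>0$. For $t\le t_n-\delta$ and $\eta\le\beta\delta/2$, Eq.~\eqref{KP} gives
\begin{equation}
|Z_s/Z_<|\le e^{-(2\beta\delta-2\eta)N|s|}\le e^{-\beta\delta N|s|}.
\end{equation}
The other terms together thus have relative size at most $(1+e^{-\beta\delta N})^{2M}-1\to0$. In the same way $Z_>$ dominates for $t\ge t_n+\delta$.

Suppose that the $v_Q$ are periodic, or independent with a translation-invariant law. Then the limits
\begin{equation}
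f_\lessgtr(t)=-\lim\frac{1}{2NM}\ln|Z_\lessgtr(t)|
\end{equation}
exist, almost surely in the random case. Indeed, clusters of bounded size give sums of bounded local functions of the couplings, which obey the law of large numbers, and Eq.~\eqref{KP} controls the rest. By Vitali's theorem, both limits are real analytic across $t_n$. They are different functions, since $f_<<f_>$ at $t_n-\delta$. By the identity theorem, no analytic function equals $f_<$ on the left and $f_>$ on the right.

For translation-invariant $V$ we can also describe the singularity. We take $W_1=W_2=1$ and define $f=\lim_M\liminf_Nf_{N,M}$, where the lower limit discards accidental cancellations. At fixed $M$, Eq.~\eqref{Zs} gives $\ln Z_s=N\Phi_s+O(1)$, with error $o(1)$ along multiples of $\ell$. By Dirichlet's approximation theorem, the phases of all the $Z_s$ align along a subsequence. Hence $f=f_<-u$, where
\begin{equation}
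u(t)=\lim_{M\to\infty}\max_s\frac{\mathcal E_t(s)}{2M},\quad\mathcal E_t(s)=\operatorname{Re}(\Phi_s-\Phi_<).
\end{equation}
The limit exists by superadditivity, because cutting two rings of rows and joining them changes $\mathcal E_t$ by $O(1)$.

For small $\eta$, Cauchy's estimate gives $\beta|s|\le\partial_t\mathcal E_t(s)\le C|s|$ for $|t-t_n|\le\rho$. So $u$ is nonnegative, nondecreasing and Lipschitz. It vanishes up to a time $t_*\in[t_n-\delta,t_n+\delta]$ and is positive afterwards.

Take a maximizing $s$ at time $t_*+y/2$, with $y>0$ small. It has $\mathcal E\ge0$, and $|s|\to\infty$ as $M\to\infty$. We delete pairs of rows from the long gaps between late rows until no gap exceeds $2r+2$. This leaves a ring of at most $(2r+3)|s|$ rows. Clusters of size below $r$ that meet a late row are unaffected, so $\mathcal E$ changes by at most $Ce^{-r}|s|$. Evaluating the new configuration at $t_*+y$ gives $u(t_*+y)\ge(\beta y/2-Ce^{-r})/(2r+3)$. With $r=\lceil2|\ln y|\rceil$ we obtain, for small $y$,
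\begin{equation}\label{exponent}
\frac{c\,y}{|\ln y|}\le f_<(t_*+y)-f(t_*+y)\le Cy .
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{Fix $\lambda>J$, $R$, a critical time $t_n$ and a small $\delta>0$. Let $V$ be row-symmetric and sufficiently weak, with periodic or independent couplings as above, and let $\psi$ be an eigenstate of $W_1$ and $W_2$. Then $f_{N,M}$ converges on both sides of $[t_n-\delta,t_n+\delta]$, and no real-analytic function joins the two limits. If $V$ is translation invariant and $W_1=W_2=1$, then $f$ exists throughout this interval, equals the analytic function $f_<$ up to a time $t_*$, and obeys Eq.~\eqref{exponent}. Its critical exponent is therefore $1$.}

\section{Removal of the cusp by a weak modulation}\label{s:rem}

We finally show that the symmetry in Result 3 cannot be dropped. We fix $\lambda>J$, a time $t_{\max}$ and any $\varepsilon>0$. Let $H_0'$ have fields $\lambda^z\ne\lambda^x$ on the odd and even rows, both above $J$ and within $\varepsilon/2$ of $\lambda$. We choose them so that both values of $k_c/\pi$ are rational and no critical time in $[0,t_{\max}]$ is shared. Let the integer $q$ satisfy $e^{iqk_c}=1$ for both, and let $N$ be a multiple of $q$.

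We divide the rows into groups of eight, leaving at most six over. In each group, for $i=1,\dots,4$ and every $j$, we join the sites $(i,j)$ and $(i+4,j)$ by a straight string operator $Y_{ij}$, which we call a rung. It consists of two $\sigma^z$ for odd $i$ and two $\sigma^x$ for even $i$. It flips its two end stabilizers and acts on one bond in each of the rows $i+1$ and $i+3$. We set
\begin{equation}
\mathcal U=\prod_{\text{rungs}}e^{\vartheta_{ij}Y_{ij}S_{ij}},\qquad\vartheta_{ij}=\vartheta\cos(2k_cj),
\end{equation}
with $k_c$ that of row $i$. The generators are anti-Hermitian and commute with each other. Hence $H=\mathcal U^\dagger H_0'\mathcal U$ has the form $H_0+V$ with a fixed range, and $|v_Q|\le\varepsilon$ for small $\vartheta$.

The LOA of $H$ is that of $H_0'$ in the state
\begin{equation}
\mathcal U|\psi\rangle=\prod_{\text{rungs}}(\cos\vartheta_{ij}+\sin\vartheta_{ij}\,Y_{ij})|\psi\rangle .
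\end{equation}
Rungs are thus inserted only at $s=0$ and $s=1$, and they do not connect different groups. In an eigenstate of $W_1$ and $W_2$, each group contributes $\Tr\mathbb T^{N/q}$, with the appropriate seams. Here $\mathbb T$ is the transfer operator of eight rows over one period. It is analytic in $(z,\vartheta)$, commutes with the seams, and equals $(T^q)^{\otimes8}$ at $\vartheta=0$.

Consider a critical time $t_n$ of the odd rows; the even rows are treated identically. At $t=t_n$ and $\vartheta=0$, the dominant eigenvalue of $\mathbb T$ is semisimple and 16-fold degenerate. Each odd row may carry $\Lambda_<$ or $\Lambda_>$, and each even row is in its dominant state. We apply first-order degenerate perturbation theory \cite{Kato} in $y=t-t_n$ and $\vartheta$.

Rungs between even rows change the parities of those rows and do not contribute. A rung between odd rows gives $T_{\{0\}}\otimes T_{\{0\}}$ or $T_{\{1\}}\otimes T_{\{1\}}$ on its two ends. On the two bonds it crosses, it gives $1\otimes1$ or $\Par\otimes\Par$. Both equal $1$, since all even rows have the same parity.

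The reflection $s\to1-s$ commutes with $T$ and $\Par$, and exchanges $T_{\{0\}}$ and $T_{\{1\}}$. It acts as a sign on each of the two dominant states. On these states $T_{\{0\}}$ and $T_{\{1\}}$ therefore agree up to a sign, and their tensor squares agree. Since $T_{\{0\}}$ reverses parity, its compression to the two states has the form $(m_1\sigma^++m_2\sigma^-)T$.

We need the product $m_1m_2$. For $t$ just below $t_n$, consider the following ratio for a single chain as $N\to\infty$, where $|0\rangle$ has all $\tau^z=1$ and $r\ge1$:
\begin{equation}
\frac{\langle0|e^{-itH_{\rm row}}\tau^x_0\tau^x_r|0\rangle}{\langle0|e^{-itH_{\rm row}}|0\rangle}
=\int_{-\pi}^{\pi}\!\frac{dk}{2\pi}\,e^{ikr}\frac{\lambda\sin k\,\sin2\Omega_kt}{\Omega_k\,g(k,t)} .
\end{equation}
The right side is the free-fermion value, as $\tau^x_0\tau^x_r|0\rangle=c_0^\dagger c_r^\dagger|0\rangle$. By the transfer operator, the leading term at large $r$ is $m_1m_2(\Lambda_>/\Lambda_<)^r$. In the integral, this term comes from the pole near $k_c$ in the upper half plane. Letting $t\to t_n$ and using Eq.~\eqref{der}, we find
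\begin{equation}
m_1m_2=i(-1)^n/\partial_kg=\mu .
\end{equation}

Moving $\sigma^\pm$ through $j$ columns produces opposite phases $e^{\pm ik_cj}$. Over one period the terms $\sigma^+\otimes\sigma^-$ cancel, because $\sum_j\cos2k_cj=0$. The terms $\sigma^\pm\otimes\sigma^\pm$ are resonant:
\begin{equation}
\sum_{j=0}^{q-1}2\cos(2k_cj)\,e^{\pm2ik_cj}=\kappa q ,
\end{equation}
where $\kappa=2$ if $k_c=\pi/2$ and $\kappa=1$ otherwise. Up to a common factor, the 16 eigenvalues are those of $1+\mathbb G\otimes1+1\otimes\mathbb G+O(y^2+\vartheta^2)$, with one copy of $\mathbb G$ for each pair of joined rows. The matrix $\mathbb G$ vanishes on the two states of unequal parities. On the other two, Eq.~\eqref{cross} gives
\begin{equation}
\mathbb G=q\begin{pmatrix}2\omega\mu y&\kappa\vartheta m_1^2\\ \kappa\vartheta m_2^2&-2\omega\mu y\end{pmatrix},
\end{equation}
whose eigenvalues are
\begin{equation}
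\pm q\mu\sqrt{4\omega^2y^2+\kappa^2\vartheta^2}.
\end{equation}

Since $\operatorname{Re}\mu>0$, the crossing is avoided. One eigenvalue of $\mathbb G\otimes1+1\otimes\mathbb G$ is simple and exceeds all others in real part by $c\sqrt{y^2+\vartheta^2}$. By homogeneity and compactness in the direction of $(y,\vartheta)$, the quadratic corrections cannot close this gap near $(0,0)$. Away from the critical times, the dominant eigenvalue stays simple by continuity.

For small $\vartheta\ne0$, $\mathbb T$ therefore has a simple, strictly dominant, analytic eigenvalue $\Xi(z)$ in a complex neighborhood of $[0,t_{\max}]$. Its seam parities are constant, and equal to their value $+1$ at $t=0$. If $4$ divides $M$, then
\begin{equation}
K(z)=\Xi(z)^{NM/4q}\,[1+O(e^{-cN})] .
\end{equation}
For other $M$, the leftover rows contribute at most $e^{CN}$ in modulus. The analytic function $L_\psi/\Xi^{(N/q)\lfloor M/4\rfloor}$ is then bounded by $e^{CN}$ and equals $1$ at the origin. By Jensen's formula it has $O(N)$ zeros in a smaller neighborhood.

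\medskip\noindent\textbf{Result 4.} \emph{For all $\lambda>J$, $t_{\max}$ and $\varepsilon>0$, the ordered model has a perturbation of fixed range and strength at most $\varepsilon$, with some period $q$ along the rows, that has the following properties for large multiples $N$ of $q$ and every ground state. If $4$ divides $M$, a fixed complex neighborhood of $[0,t_{\max}]$ is free of Fisher zeros, and the limiting free-energy density is real analytic on this interval. For all other $M$, the neighborhood contains $O(N)$ zeros.}
\medskip

For odd $M$, Results 2 and 4 give matching bounds of order $N$.

\section{Conclusions}\label{s:con}

We have determined which features of the DQPT in the extended TCM survive when the mapping to independent Ising chains is lost. The dynamical phases are labeled by the logical operator $\Gamma(t)$, which the evolution applies when one postselects on the absence of anyons. This label is stable under all weak finite-range perturbations. When it changes, Fisher zeros must reach the real time axis, in a number at least proportional to the code distance. The singularity of the bulk free-energy density is less robust. Row symmetry protects it against weak interactions and site disorder, whereas a weak modulation at wave vector $2k_c$ removes it by pairing the rows. The role of odd $M$ resembles the even--odd effect in weak topological insulators \cite{Ringel}.

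Our initial states are stabilizer eigenstates, and we have not treated the ground states at nonzero initial field that Ref.~\cite{SBD} also considers. Our lower bounds count the zeros of a pair of states, so one nonzero expectation value of the logical operator might be exceptional. It also remains open whether the bulk free-energy density is singular for translation-invariant perturbations without row symmetry, or for the uniform field at $J\neq0$.

\end{document}
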